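\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}

\title{Covering non-separable homothets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-separable families, Goodman--Goodman problem, linear programming}

\begin{document}

\begin{abstract}
A finite family of positive homothets of a convex body $K\subset\R^d$ is non-separable if every hyperplane that meets its convex hull meets a member. Goodman and Goodman conjectured in 1945 that such a family fits into a homothet of $K$ whose ratio is the sum of the ratios of the members. This is true only up to a factor, for which the best known bound was $\frac{d+1}2$. We reduce the bound to $\frac e2\lceil\ln(d+1)\rceil$, and we show that no factor below $\frac98$ works in all dimensions. The upper bound comes from the linear programming method. For the fractional version of the problem, we prove that the optimal factor has order exactly $\log d$.
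\end{abstract}

\maketitle

\section{Homothets and hyperplanes}

Place finitely many scaled copies of a convex body so that no hyperplane can be slipped between them. How large must a single copy be in order to cover them all? For a centrally symmetric body, the sum of the sizes is enough. We show that without symmetry one loses at most a logarithm of the dimension.

Let $K\subset\R^d$ be a convex body, with support function $h_K$ and width function $w_K(u)=h_K(u)+h_K(-u)$. Throughout the paper we consider families
\[
K_i=x_i+\tau_iK,\qquad x_i\in\R^d,\quad \tau_i>0,\quad i\in[n]=\{1,\dots,n\},
\]
and we write $L=\conv\bigcup_i K_i$. The family is \emph{non-separable} if every hyperplane that meets $L$ meets some $K_i$. Let $R(L,K)$ be the least $r$ such that a translate of $rK$ contains $L$. Put
\[
\lambda(K)=\sup\frac{R(L,K)}{\tau_1+\dots+\tau_n},\qquad \lambda_d=\sup_{K\subset\R^d}\lambda(K),
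\]
where the first supremum is over all non-separable families.

Answering a question of Erd\H os, Goodman and Goodman~\cite{GG45} proved that $\lambda(K)=1$ for the disc, and they conjectured the same for every convex body. Seventy years later, Bezdek and L\'angi~\cite{BL16} confirmed this for centrally symmetric bodies and refuted it for triangles, for which they showed $\lambda(K)\ge\frac23+\frac2{3\sqrt3}=1.0515\ldots$ They also proved $\lambda_d\le d$, and they posed the problem of finding $\lambda_d$, asking in particular whether it is bounded.

To our knowledge, the best upper bound so far is due to Akopyan, Balitskiy and Grigorev~\cite{ABG18}. It involves the \emph{Minkowski asymmetry} $\sigma$ of $K$, the least number such that $-K\subset\sigma K$ for a suitable choice of the origin. One always has $1\le\sigma\le d$, see~\cite{G63}. Their bound is
\begin{equation}\label{abg}
\lambda(K)\le\frac{\sigma+1}2\le\frac{d+1}2 .
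\end{equation}

We will often use the following reformulation. A family is non-separable if and only if, for every $u\in\R^d$, the projections $\langle u,K_i\rangle=\{\langle u,x\rangle:x\in K_i\}$ have a connected union. In particular, enlarging the members preserves non-separability.

Our first result improves the lower bound by a short construction with simplices.

\begin{theorem}\label{thm_lower}
We have $\sup_d\lambda_d\ge\frac98$.
\end{theorem}

The main result replaces the linear bound \eqref{abg} by a logarithmic one.

\begin{theorem}\label{thm_main}
Let $K\subset\R^d$ be a convex body of Minkowski asymmetry $\sigma$. For every integer $k\ge1$,
\[
\lambda(K)\le\frac k2\,(\sigma+1)^{1/k}.
\]
Consequently, $\lambda_d\le\frac e2\lceil\ln(d+1)\rceil$ for every $d$.
\end{theorem}

The case $k=1$ is \eqref{abg}. The case $k=2$ gives $\lambda_d\le\sqrt{d+1}$, which is already better for all $d\ge4$. In Section~\ref{sec_small} we also prove a bound which is logarithmic in $n$ and does not depend on the dimension.

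Our approach follows the linear programming method that Ambrus, B\'ar\'any, Frankl and Varga~\cite{ABFV} used for piercing the cells of a chessboard by lines. They relax the covering problem, estimate the relaxation by means of continuous densities, and exhibit a fractional cover that marks the limit of the method. Here the roles are exchanged: the bodies carry the cost, and the hyperplanes have to be hit. For a non-separable family, let $\tau^*$ be the value of the program
\begin{equation}\tag{LP}
\begin{aligned}
&\text{minimize }\sum_{i=1}^n y_i\tau_i\text{ over }y_1,\dots,y_n\ge0\text{ such that}\\
&\sum_{i:\ K_i\cap H\ne\emptyset}y_i\ge1\text{ for every hyperplane $H$ that meets $L$.}
\end{aligned}
\end{equation}
There are only finitely many distinct constraints. The dual program asks for a measure of largest mass on the hyperplanes meeting $L$, such that those meeting $K_i$ have mass at most $\tau_i$ for each $i$. Define $\lambda_d^*$ like $\lambda_d$, with $\tau^*$ in place of $\sum\tau_i$. Since $y_i\equiv1$ is feasible, $\lambda_d\le\lambda_d^*$. We determine the order of the fractional constant.

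\begin{theorem}\label{thm_frac}
For every $d\ge1$,
\[
\frac{\ln d}{20}\le\lambda_d^*\le\Big(1+\frac e2\Big)\lceil\ln(d+1)\rceil .
\]
\end{theorem}

Theorem~\ref{thm_frac} also settles, up to a constant factor, the problem for families in which every hyperplane meeting $L$ meets at least $s$ members, repetitions being allowed. Indeed, $\lambda_d^*$ is the least constant such that $R(L,K)\le\frac{\lambda_d^*}s\sum\tau_i$ for all $s$ and all such families. In one direction take $y_i=1/s$, and in the other clear the denominators of a rational optimal solution.

We do not decide whether $\lambda_d$ itself is bounded. By Theorem~\ref{thm_frac}, an argument that also applies to fractional covers can improve our logarithmic bound only by a constant factor.

Let us mention some related work. Hadwiger~\cite{H47} extended the circle covering theorem to non-separable systems of arbitrary planar convex sets, and Polyanskii~\cite{P21} proved an analogue for spherical caps. Bang's affine plank problem shows a similar divide: the symmetric case is Ball's theorem~\cite{B91}, while for general bodies see the recent note~\cite{BY26}. The tail means of Section~\ref{sec_main} are known as conditional values at risk~\cite{RU00}; they are the support functions of zonoid trimmed regions~\cite{KM97}. The construction in Section~\ref{sec_frac} uses the diamond graphs from the theory of metric embeddings~\cite{NR03}.

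\section{A construction with simplices}

Let $\be_1,\dots,\be_d$ be the standard basis, and consider the simplex
\[
\Delta=\conv\{0,-\be_1,\dots,-\be_d\}.
\]
A point $p$ lies in $z+r\Delta$ exactly when $p_j\le z_j$ for all $j$ and $\sum_j(z_j-p_j)\le r$. Hence, for every convex body $L$ and every $p\in L$,
\begin{equation}\label{simplexR}
R(L,\Delta)\ge\sum_{j=1}^d h_L(\be_j)-\sum_{j=1}^d p_j .
\end{equation}
Also, if $w_\Delta(u)=1$ and $\theta=h_\Delta(u)$, then $0\le\theta\le1$ and all coordinates of $u$ lie in $[-\theta,1-\theta]$.

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Fix $0<\delta\le\frac14$, and put $\tau=1+\delta$, $C=2/\delta$ and $d=2m$. The family consists of $C\Delta$ and, for $l\in[m]$, of the simplices
\[
A_l=\tfrac32\be_{2l-1}-\tfrac34\be_{2l}+\tau\Delta,\qquad
B_l=\tfrac12\be_{2l-1}+\tfrac34\be_{2l}+\tau\Delta .
\]
Let $w_\Delta(u)=1$ and $\theta=h_\Delta(u)$. We show that for every $l$, the set
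\begin{equation}\label{halfline}
(-\infty,C\theta]\cup\langle u,A_l\rangle\cup\langle u,B_l\rangle
\end{equation}
is connected. This means that the projection of the family has no gap to the right of $\langle u,C\Delta\rangle$. Applying the same to $-u$, we see that the family is non-separable.

Put $g_1=\langle u,\be_{2l-1}\rangle+\theta$ and $g_2=\langle u,\be_{2l}\rangle+\theta$, so that $g_1,g_2\in[0,1]$. The numbers $a=\frac32g_1-\frac34g_2$ and $b=\frac12g_1+\frac34g_2$ satisfy
\begin{equation}\label{three}
a+b=2g_1\le2,\qquad a-b=g_1-\tfrac32g_2\le1,\qquad b-\tfrac13a=g_2\le1 .
\end{equation}
The projections of $A_l$ and $B_l$ have length $\tau$, and their right endpoints are
\[
a'=a+\theta\big(\tau-\tfrac34\big),\qquad b'=b+\theta\big(\tau-\tfrac54\big).
\]
If $\theta>\delta$, then $a',b'\le2<C\theta$, and we are done. If $\theta\le\delta$, then $a\le a'\le a+\frac\delta2$ and $b-\frac\delta4\le b'\le b$. So \eqref{three} gives
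\[
\min(a',b')\le\tau,\qquad a'-\tau\le b',\qquad b'-\tau\le\max(a',0).
\]
By the first inequality, the lower of the two intervals meets $(-\infty,0]$. By the other two, the higher interval meets the lower one or $(-\infty,0]$. Thus \eqref{halfline} is connected.

The ratios sum to $C+2m\tau$, while \eqref{simplexR} with $p=-C\be_1$ gives $R(L,\Delta)\ge C+\frac94m$. Let $m\to\infty$ and then $\delta\to0$.
\end{proof}

\section{A small homothet suffices}\label{sec_main}

Translating $K$ changes neither its set of homothets nor $R(L,K)$. We may therefore assume that $-K\subset\sigma K$. Then
\begin{equation}\label{width}
w_K(u)\le(\sigma+1)h_K(u)\qquad\text{for all }u,
\end{equation}
and in particular the origin is an interior point of $K$. We begin with the standard optimality condition for $R(L,K)$, see e.g.~\cite{BK13}.

\begin{lemma}\label{lemma_normals}
There are nonzero vectors $u_1,\dots,u_N\in\R^d$ such that
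\[
\sum_{j=1}^N u_j=0,\qquad \sum_{j=1}^N h_K(u_j)=1,\qquad \sum_{j=1}^N h_L(u_j)=R(L,K).
\]
\end{lemma}

\begin{proof}
Write $R=R(L,K)$. The statement is invariant under translations of $L$, so let $L\subset RK$. Let $U$ be the compact set of unit vectors $u$ with $h_L(u)=Rh_K(u)$.

Suppose that $0\notin\conv U$. Then some $v$ satisfies $\langle u,v\rangle>0$ for all $u\in U$. On the unit vectors with $\langle u,v\rangle\le0$, the function $Rh_K-h_L$ is bounded away from zero. So for small $\eps>0$ we have $h_L(u)<Rh_K(u)+\eps\langle u,v\rangle$ on the whole sphere. Then $L$ lies in the interior of $\eps v+RK$, contradicting the minimality of $R$.

Hence positive multiples of finitely many elements of $U$ sum to zero. Rescaling them by a common factor gives the second identity, and the third follows from the definition of $U$.
\end{proof}

Let $y$ be a feasible solution of (LP). After dilating the family, we may assume that the numbers $\mu_i=y_i\tau_i$ sum to $1$. Put
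\[
T=\sum_{i=1}^n\mu_i\tau_i .
\]
For $b=(b_1,\dots,b_n)\in\R^n$ and $0<\beta\le1$, define the \emph{tail mean}
\begin{equation}\label{qdef}
q_\beta(b)=\inf_{t\in\R}\Big(t+\frac1\beta\sum_{i=1}^n\mu_i(b_i-t)_+\Big),
\end{equation}
where $s_+=\max(s,0)$. It is the average of $b$ over its top $\beta$-fraction with respect to $\mu$, but we only need the following properties. The function $q_\beta$ is nondecreasing in each $b_i$, and
\begin{equation}\label{qprops}
q_\beta(0)=0,\qquad q_1(b)=\sum_i\mu_ib_i,\qquad q_\beta(b+b')\le q_\beta(b)+q_\beta(b').
\end{equation}
For the first two, note that the expression in \eqref{qdef} is always at least $\sum\mu_ib_i$, and take $t=\min_ib_i$. The last one follows from $(s+s')_+\le s_++s'_+$.

The next lemma comes from integrating the constraints of (LP) over a family of parallel hyperplanes, against a density that grows linearly beyond a threshold. Its second inequality is a weighted form of the lemma on intervals of Goodman and Goodman~\cite{GG45}.

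\begin{lemma}\label{lemma_intervals}
Let $w>0$ and $I_i=[b_i-w\tau_i,\,b_i]$ for $i\in[n]$. Assume that $J=\bigcup_iI_i$ is an interval and that $\sum_iy_i\mathbf 1_{I_i}\ge1$ on $J$. Then, for $0<\beta\le1$,
\[
\max_ib_i\le q_\beta(b)+\frac{\beta w}2
\qquad\text{and}\qquad
\max_ib_i\le q_1(b)+\frac{(1-T)w}2 .
\]
\end{lemma}

\begin{proof}
Let $B=\max_ib_i$. The function $\frac1w\sum_iy_i\mathbf 1_{I_i}$ is a probability density, which is at least $1/w$ on $J$ and vanishes elsewhere. Let $Y$ be a random variable with this density. For $0\le z\le1$,
\[
\mathbb P(Y\ge B-wz)\ge z .
\]
Indeed, if $B-wz\in J$, this follows from the bound on the density, and otherwise the probability is $1$. Therefore every nondecreasing continuous function $\varphi$ satisfies
\[
\mathbb E\,\varphi(Y)\ge\int_0^1\varphi(B-wz)\dd z .
\]
Taking $\varphi(s)=(s-t)_+$, we obtain
\[
\sum_i\mu_i(b_i-t)_+\ge\mathbb E(Y-t)_+\ge\int_0^\beta(B-wz-t)\dd z=\beta(B-t)-\frac{\beta^2w}2
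\]
for every $t$. This is the first inequality. Taking $\varphi(s)=s$, we obtain $\sum_i\mu_i(b_i-w\tau_i/2)\ge B-w/2$, which is the second.
\end{proof}

For $u\ne0$, the lemma applies to the intervals $\langle u,K_i\rangle$ with $w=w_K(u)$. It gives
\begin{equation}\label{direction}
h_L(u)\le q_\beta\big(h_{K_1}(u),\dots,h_{K_n}(u)\big)+\frac\beta2\,w_K(u),
\end{equation}
and this also holds trivially for $u=0$.

Fix the vectors $u_j$ of Lemma~\ref{lemma_normals}, and put
\[
a_{ij}=h_{K_i}(u_j)=\langle u_j,x_i\rangle+\tau_ih_K(u_j),\qquad a_j=(a_{1j},\dots,a_{nj}).
\]
The quantity that we follow through the proof is
\[
Q(\beta)=\sum_{j=1}^Nq_\beta(a_j).
\]
By Lemma~\ref{lemma_normals} and \eqref{qprops},
\begin{equation}\label{start}
\sum_{j=1}^Na_{ij}=\tau_i\quad\text{for all }i,\qquad\text{and hence}\qquad Q(1)=T .
\end{equation}
Summing \eqref{direction} over $u=u_1,\dots,u_N$ and using \eqref{width}, we get
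\begin{equation}\label{finish}
R(L,K)\le Q(\beta)+\frac{\beta(\sigma+1)}2 .
\end{equation}
So the asymmetry is harmless once $\beta$ is of order $1/\sigma$. It remains to show that dividing $\beta$ by a constant increases $Q(\beta)$ by at most an additive constant. For this we use the hyperplanes normal to the partial sums
\[
u_S=\sum_{j\in S}u_j,\qquad S\subset[N].
\]
Some such extra directions are necessary: if only hyperplanes parallel to the facets of a simplex are considered, then the factor $\frac{d+1}2$ is sharp~\cite{ABG18}.

\begin{lemma}\label{lemma_growth}
Suppose that $y_i=1$ for all $i$. Then $Q(r^{-l})\le lr/2$ for every real $r\ge2$ and every integer $l\ge1$.
\end{lemma}

\begin{proof}
Fix $S\subset[N]$ and put $b_i=\sum_{j\in S}a_{ij}$. For $x\in K_i$ we have $\langle u_S,x\rangle\le b_i$. By \eqref{start}, we also have
\[
\langle u_S,x\rangle=-\sum_{j\notin S}\langle u_j,x\rangle\ge-\sum_{j\notin S}a_{ij}=b_i-\tau_i .
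\]
Thus $I_i=[b_i-\tau_i,b_i]$ contains $\langle u_S,K_i\rangle$. These projections have a connected union, hence so do the $I_i$. Lemma~\ref{lemma_intervals} with $w=1$, together with the subadditivity of $q_\beta$, yields
\[
\sum_{j\in S}a_{ij}\le\sum_{j\in S}q_\beta(a_j)+c(\beta)\qquad\text{for every }i,
\]
where $c(\beta)=\beta/2$ for $\beta<1$ and $c(1)=(1-T)/2$.

This holds for all $S$. For a given $i$, we choose $S=\{j:a_{ij}>q_\beta(a_j)\}$ and obtain
\begin{equation}\label{key}
\sum_{j=1}^N\big(a_{ij}-q_\beta(a_j)\big)_+\le c(\beta).
\end{equation}
Now estimate $q_{\beta/r}(a_j)$ by taking $t=q_\beta(a_j)$ in \eqref{qdef}, and sum over $j$. By \eqref{key},
\[
Q(\beta/r)\le Q(\beta)+\frac r\beta\sum_{i=1}^n\mu_i\sum_{j=1}^N\big(a_{ij}-q_\beta(a_j)\big)_+\le Q(\beta)+\frac{r\,c(\beta)}\beta .
\]
For $\beta=1$ this gives $Q(1/r)\le T+r(1-T)/2\le r/2$, since $r\ge2$. For $\beta<1$ it gives $Q(\beta/r)\le Q(\beta)+r/2$. The lemma follows by induction on $l$.
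\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take $y_i=1$ for all $i$, so that our normalization is $\sum\tau_i=1$. We use induction on $k$. For $k=1$, apply the second inequality of Lemma~\ref{lemma_intervals} to the projections in each direction $u_j$, and sum over $j$. As $T\le1$ and $\sigma\ge1$,
\[
R(L,K)\le T+\frac{(1-T)(\sigma+1)}2\le\frac{\sigma+1}2 .
\]

Let $k\ge2$ and $r=(\sigma+1)^{1/k}$. If $r\ge2$, then \eqref{finish} with $\beta=r^{1-k}$ and Lemma~\ref{lemma_growth} give
\[
R(L,K)\le\frac{(k-1)r}2+\frac r2=\frac{kr}2 .
\]
If $r<2$, then $r^{1/(k-1)}<2^{1/(k-1)}\le\frac k{k-1}$, because $2^x\le1+x$ on $[0,1]$. So the bound for $k-1$, which equals $\frac{k-1}2\,r\cdot r^{1/(k-1)}$, is already at most $kr/2$.

The last assertion follows from $\sigma\le d$ by choosing $k=\lceil\ln(d+1)\rceil$.
\end{proof}

\section{Fractional covers need the logarithm}\label{sec_frac}

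For general weights $y_i$, the enlarged intervals in the proof of Lemma~\ref{lemma_growth} need not cover their union with weight $1$. We avoid them at the price of a larger constant.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_frac}]
Let $y$ be any feasible solution of (LP), and keep the notation of Section~\ref{sec_main}. For $u\ne0$, the constraints give $w_L(u)\le\sum y_i\tau_iw_K(u)=w_K(u)$. Since $K_i\subset L$, it follows that $\tau_i\le1$ for all $i$. Thus $Q(1)=T\le1$.

For $S\subset[N]$ we have $h_{K_i}(u_S)\le\sum_{j\in S}a_{ij}$ and
\[
w_K(u_S)=h_K(u_S)+h_K(u_{[N]\setminus S})\le\sum_{j=1}^Nh_K(u_j)=1 .
\]
As $x_i\in L$, inequalities \eqref{direction} and \eqref{qprops} show that
\[
\sum_{j\in S}\langle u_j,x_i\rangle\le h_L(u_S)\le\sum_{j\in S}q_\beta(a_j)+\frac\beta2 .
\]
Put $t_j=q_\beta(a_j)+h_K(u_j)$. Since $a_{ij}\le\langle u_j,x_i\rangle+h_K(u_j)$, the choice $S=\{j:a_{ij}>t_j\}$ gives $\sum_j(a_{ij}-t_j)_+\le\beta/2$ for every $i$. Using $t_j$ in \eqref{qdef}, we get
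\[
Q(\beta/e)\le\sum_jt_j+\frac e2=Q(\beta)+1+\frac e2 .
\]
Let $k=\lceil\ln(d+1)\rceil$. Then \eqref{finish} with $\beta=e^{1-k}$ yields
\[
R(L,K)\le1+(k-1)\Big(1+\frac e2\Big)+\frac e2=k\Big(1+\frac e2\Big).\qedhere
\]
\end{proof}

For the lower bound, we first describe a continuous distribution of mass and then discretize it. Let $d\ge4$ and $m=\lfloor\log_4d\rfloor$. We define graphs $G_0,\dots,G_m$ whose vertices are points of $\R^d$ and whose edges are segments.

The graph $G_0$ has the single edge $[0,\be_1]$. To obtain $G_l$, replace every edge $[a,b]$ of $G_{l-1}$ by two paths $a,v,b$ and $a,v',b$, where
\[
v=\frac{a+b}2+4^{-l}\be_v,\qquad v'=\frac{a+b}2+4^{-l}\be_{v'} .
\]
Here each new vertex $v$ receives its own, previously unused, standard basis vector $\be_v$. We call the four new edges the \emph{children} of $[a,b]$.

The graph $G_l$ is connected, it has $4^l$ edges, and $2\cdot4^{l-1}$ of its vertices are new. So $G_m$ has $(2\cdot4^m+4)/3\le4^m\le d$ vertices, and there are enough basis vectors. If $L$ contains all vertices of $G_m$, then \eqref{simplexR} with $p=0$ gives
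\begin{equation}\label{diamondR}
R(L,\Delta)\ge1+\sum_{l=1}^m2\cdot4^{l-1}\cdot4^{-l}=1+\frac m2 .
\end{equation}

Fix $u$ with $w_\Delta(u)=1$, so that all its coordinates lie in $[-1,1]$. For an edge $E$, let $|E|$ denote the length of $\langle u,E\rangle$. The edge of $G_0$ has $|E|\le1$. If $E'\in G_l$ is a child of $E$, then
\begin{equation}\label{child}
|E'|\le\tfrac12|E|+4^{-l}.
\end{equation}
By induction, $2^l|E|\le2-2^{-l}$ for every edge $E$ of $G_l$. In particular,
\begin{equation}\label{short}
|E|\le2^{1-m}\qquad\text{for every edge $E$ of }G_m .
\end{equation}

Spread mass $4^{-m}$ uniformly over each edge of $G_m$. The next claim says that the projection of this distribution has density at least $\frac13$ throughout its range. We say that an edge $E$ \emph{spans} an interval $J$ if $J\subset\langle u,E\rangle$.

\begin{claim}\label{claim_density}
Let $J$ be a closed interval of positive length. Suppose that no vertex of $G_m$ projects into $J$, and that some vertices project to each side of $J$. Then
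\[
\sum_{E\in G_m\text{ spanning }J}\frac{4^{-m}}{|E|}\ge\frac13 .
\]
\end{claim}

\begin{proof}
For an edge $E$ of $G_l$ that spans $J$, let $\rho(E)$ be the part of the above sum which comes from the descendants of $E$ (from $E$ itself if $l=m$). We show by downward induction on $l$ that
\begin{equation}\label{rho}
\rho(E)\ge\frac1{1+4^l|E|}.
\end{equation}
This is clear for $l=m$. For $l<m$, each of the two paths replacing $E$ has an edge $E'$ that spans $J$. By \eqref{child}, $1+4^{l+1}|E'|\le2(1+4^l|E|)$. Adding the bounds for these two edges proves \eqref{rho}.

Since $G_m$ is connected, one of its edges spans $J$. Let $l$ be the least index for which some edge $E$ of $G_l$ spans $J$. By \eqref{rho}, it suffices to show that $4^l|E|\le2$. This holds if $l=0$.

Otherwise, write $E=[a,v]$, where $v$ is a new vertex over the edge $[a,b]$ of $G_{l-1}$. By the minimality of $l$, the points $a$ and $b$ project to the same side of $J$, while $v$ projects to the other side. So $\langle u,v-a\rangle$ and $\langle u,v-b\rangle$ have the same sign, and
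\[
|E|\le|\langle u,2v-a-b\rangle|=2\cdot4^{-l}|\langle u,\be_v\rangle|\le2\cdot4^{-l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_frac}]
A family with one member shows that $\lambda_d^*\ge1$, so we may assume that $d\ge4$. Put $\tau=4^{-m}$ and $M=2^{m+1}$, and divide every edge of $G_m$ into $M$ equal parts. The family consists of the simplices $p+\tau\Delta$, where $p$ is a vertex of $G_m$ or an interior division point of an edge. Give weight $1$ to those of the first kind and weight $6/M$ to those of the second. The objective value of these weights is at most
\[
4^m\tau+4^m(M-1)\cdot\frac6M\cdot\tau\le7 .
\]

We check that the weights are feasible for (LP); this also shows that the family is non-separable. Let $H=\{x:\langle u,x\rangle=t\}$ meet $L$, where $w_\Delta(u)=1$. The hyperplane $H$ meets $p+\tau\Delta$ exactly when $\langle u,p\rangle$ lies in
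\[
J=t-\tau\langle u,\Delta\rangle ,
\]
a closed interval of length $\tau$. If a vertex of $G_m$ projects into $J$, then the constraint for $H$ holds.

Suppose that no vertex does. We have $L=P+\tau\Delta$, where $P$ is the convex hull of the vertices, so $J$ meets $\langle u,P\rangle$. Hence some vertices project to each side of $J$. Let $E$ be an edge of $G_m$ that spans $J$. Its division points project to an arithmetic progression with difference $|E|/M$, which is at most $\tau$ by \eqref{short}. Therefore at least
\[
\Big\lfloor\frac{M\tau}{|E|}\Big\rfloor\ge\frac{M\tau}{2|E|}
\]
of them project into $J$. By Claim~\ref{claim_density}, the members that meet $H$ have total weight at least
\[
\frac6M\sum_{E\in G_m\text{ spanning }J}\frac{M\tau}{2|E|}\ge1 .
\]

Thus $\tau^*\le7$. Since $0\in\Delta$, the hull $L$ contains all vertices of $G_m$, and \eqref{diamondR} gives
\[
\lambda_d^*\ge\frac{m+2}{14}\ge\frac{\ln d}{14\ln4}\ge\frac{\ln d}{20}.\qedhere
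\]
\end{proof}

The small weights are essential in this example. The unweighted sum of the ratios is about $2^{m+1}$, so the family gives no lower bound on $\lambda_d$.

\section{Small families}\label{sec_small}

The iteration of Section~\ref{sec_main} can also be stopped when $\beta$ reaches the mass of a single member. This gives a bound in which neither the dimension nor the shape of $K$ appears.

\begin{theorem}\label{thm_n}
Every non-separable family of $n$ positive homothets of a convex body $K$ satisfies
\[
R(L,K)\le e\,\lceil\ln(2n)\rceil\sum_{i=1}^n\tau_i .
\]
\end{theorem}

\begin{proof}
Assume that $0\in K$, and add $\frac1n\sum_j\tau_j$ to each ratio. This enlarges the members, so the family stays non-separable, and it doubles the sum of the ratios. After normalizing the new sum to $1$, we have $\mu_i=\tau_i\ge\frac1{2n}$ for all $i$.

Let $l=\lceil\ln(2n)\rceil$ and $\beta=e^{-l}$. Then $\mu_i\ge\beta$ for all $i$, so \eqref{qdef} gives $q_\beta(b)\ge\max_ib_i$ for every $b$. By Lemmas~\ref{lemma_normals} and~\ref{lemma_growth}, the enlarged family satisfies $R(L,K)\le Q(e^{-l})\le el/2$. Undoing the normalization proves the theorem.
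\end{proof}

\end{document}
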